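\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm}
\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{coro}[prop]{Corollary}
\newtheorem{lemm}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem*{conv}{Convention}
\newtheorem{defi}[prop]{Definition}
\newtheorem{exam}[prop]{Example}
\newtheorem{ques}[prop]{Question}
\numberwithin{equation}{section}

\let\e=\varepsilon
\def\ii{^{-1}}
\def\rv{\curvearrowright}
\def\cl#1{\overline{#1}}
\def\cS{{\mathcal S}}
\def\cR{{\mathcal R}}
\def\ww{{\mathbf w}}
\def\stc{{\mathsf c}}
\def\stf{{\mathsf f}}
\def\sti{{\mathsf i}}
\def\stz{{\mathsf z}}
\def\one{{\mathtt 1}}
\def\fin{{\diamond}}

\begin{document}

\title{THE RANGE OF THE CUBE CRITERION FOR COMPLETE PRESENTATIONS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dehornoy proved that a homogeneous positive presentation is complete for word reversing if and only if it satisfies the cube condition on letters. We extend this criterion, in a quantitative form, to all positive presentations: once relations are given costs, reversing finds a cheapest derivation between any two equivalent words if and only if every cube on letters can be closed at no extra cost. The original criterion is the case of zero cost. We then prove that the original criterion is valid for all presentations of a monoid if and only if that monoid is right Noetherian. Finally, we show that completeness is $\Pi^0_1$-complete for finite length-preserving presentations and $\Pi^0_2$-complete for finite presentations. The latter holds even among complemented presentations that satisfy the strong cube condition on letters.
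\end{abstract}

\maketitle

\section*{Introduction}

Word reversing attempts to prove that two words are equivalent in a presented monoid by building a van Kampen diagram from its initial vertex onward. A presentation is called complete when this can always be done, and cancellativity or the existence of common multiples can then be read from the relations. The main result of Dehornoy's paper~\cite{Dgp}, its Prop.~4.4, says that a \emph{homogeneous} presentation is complete if and only if a local condition, the cube condition, holds for all triples of letters. Homogeneity amounts to the monoid being right Noetherian. When, in addition, the presentation is finite and the length of reversing sequences is recursively bounded, the criterion is an algorithm \cite[Prop.~4.9]{Dgp}.

Several related results are known. The argument goes back to Garside~\cite{Gar}. A variant designed for presentations with many relations is given in~\cite{Dcan}, again under the Noetherian hypothesis. This hypothesis cannot simply be deleted, as the presentation $(a, b, c\,; a = bbc, a = ca, ba = c)$ of~\cite{Dgc} shows. Without it, completeness has been established for triangular presentations~\cite{Dord}, and for complemented presentations that satisfy a cube condition on the closure of the alphabet under reversing~\cite{Dgk}. That closure may be infinite, but it is trivial when all relations have length at most two. Accounts can be found in~\cite{Dia} and \cite[Sec.~II.4]{DDGKM}. In another direction, it is observed in~\cite{AuD} that reversing need not produce a smallest diagram, even for a complete presentation.

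Our purpose is to strengthen the criterion and to find out exactly how far it reaches. We prove three things.

First, the criterion is a special case of a statement that holds for every positive presentation (Prop.~\ref{P:main}). Give each relation a cost that bounds the amount by which it may change a chosen length function. Then reversing finds a derivation of minimal cost between any two equivalent words if and only if each cube on letters can be closed without increasing the cost. For a homogeneous presentation all costs can be taken to be zero, and one gets Dehornoy's result. Equal costs give a necessary and sufficient local condition for reversing to produce smallest diagrams. The test involves triples of letters only. It contains the triangular case, and it applies to other non-Noetherian presentations whose closure under reversing is infinite.

Second, for the criterion without costs, Dehornoy's hypothesis on the monoid is necessary as well as sufficient. The cube condition on letters implies completeness for all presentations of a monoid~$M$ if and only if $M$ is right Noetherian (Prop.~\ref{P:noet}). In other words, \emph{every} other monoid with a positive presentation gives a counter-example.

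Third, one would like the criterion to be an algorithm with no termination hypothesis, and one would like some finite test to work with no hypothesis at all. Both are impossible. Completeness is $\Pi^0_1$-complete for finite presentations whose relations preserve the length (Prop.~\ref{P:pi1}), and it is $\Pi^0_2$-complete for finite presentations in general (Prop.~\ref{P:pi2}). Both lower bounds hold for complemented presentations, and the second one holds even when the strong cube condition is known to be satisfied on letters. In particular, completeness is not a recursively enumerable property, contrary to what a remark made before \cite[Prop.~4.9]{Dgp} suggests.

Some of the ideas have antecedents. The proof of Prop.~\ref{P:main} combines the induction on a pseudolength of~\cite{Gar, Dgp} with an induction on the size of a diagram, as in the study of cycle-free presentations by Adyan and Remmers~\cite{Ady, Rem}. Strictly decreasing weights are used for a related cylinder property by Curien and Mimram~\cite{CuM}. The construction of Sec.~\ref{S:noet} is in the spirit of the usual counter-examples to Newman's lemma without termination~\cite{Hue}. Sec.~\ref{S:pi1} borrows Conway's encoding of counter machines~\cite{Con}, Bennett's idea of recording a history~\cite{Ben}, and the notion of a marked morphism~\cite{HHW}. For another undecidable problem about length-preserving presentations, see~\cite{CaM}.

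Sec.~\ref{S:rev} fixes the notation. The criterion with costs is proved in Sec.~\ref{S:cost}, and the converse of Dehornoy's criterion in Sec.~\ref{S:noet}. The complexity of completeness is determined in Sec.~\ref{S:pi1} and~\ref{S:pi2}. We end with what remains open.

\begin{conv}
Only right reversing is used, so we drop the prefix $r$- of~\cite{Dgp} and write complete, homogeneous, complemented, Noetherian for the right-hand notions. Statements of~\cite{Dgp} are numbered as in the arXiv version.
\end{conv}

\section{Reversing and derivations}\label{S:rev}

A \emph{positive presentation} $(\cS, \cR)$ consists of an alphabet~$\cS$ and a set~$\cR$ of relations between nonempty words of~$\cS^*$. We write $\e$ for the empty word, $\equiv$ for the congruence generated by~$\cR$, $M$ for the monoid $\cS^*/{\equiv}$, and $\cl w$ for the class of a word~$w$. In~$M$, the equality $gh = 1$ forces $g = h = 1$.

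A \emph{reversing step} on a word in $\cS \cup \cS\ii$ deletes a factor $s\ii s$, or replaces a factor $s\ii t$ with $v u\ii$, where $s, t$ are letters and $sv = tu$ is a relation. We write $\ww \rv \ww'$ if finitely many steps lead from $\ww$ to~$\ww'$. Then $\ww\ii \rv {\ww'}\ii$ holds with the same number of steps. For positive words, $u\ii w w\ii v \rv v'{u'}\ii$ implies $uv' \equiv vu'$ \cite[Lemma~1.10]{Dgp}. We write $u \sim v$ for $u\ii v \rv \e$. This relation is reflexive, symmetric, compatible with multiplication, and contained in~$\equiv$. The presentation is \emph{complete} if $u \equiv v$ implies $u \sim v$. By \cite[Prop.~3.3]{Dgp}, this agrees with the original definition.

The \emph{cube condition} holds at $u, v, w$ if, whenever $u\ii w w\ii v \rv v'{u'}\ii$, there are words $u'', v'', w''$ satisfying
\[
u\ii v \rv v''{u''}\ii, \qquad u' \equiv u''w'', \qquad v' \equiv v''w''.
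\]
The \emph{strong cube condition} requires $uv' \sim vu'$ instead. The strong condition implies the other one \cite[Lemma~1.10]{Dgp}, and it holds for all words in a complete presentation.

A \emph{pseudolength} is a map $\lambda$ from $\cS^*$ to the ordinals satisfying $\lambda(sw) > \lambda(w)$ for every letter~$s$ and every word~$w$. The presentation is \emph{homogeneous} if some pseudolength is invariant under~$\equiv$. This happens exactly when $M$ is \emph{Noetherian}, meaning that there is no infinite sequence of equalities $g_n = s_n g_{n+1}$ in~$M$ with $s_n \neq 1$ \cite[Prop.~4.3]{Dgp}.

The presentation is \emph{complemented} if it has no relation $s\cdots = s\cdots$ and at most one relation $s\cdots = t\cdots$ for each pair of distinct letters. In that case, two different steps applicable to a word involve disjoint factors and commute. Hence all maximal reversing sequences from a given word have the same length and, if finite, the same last word.

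\begin{defi}
A \emph{derivation} is a finite sequence of consecutive \emph{steps} $p\ell z \to p\ell' z$, where $\ell = \ell'$ is a relation, used in either direction. The word $z$ is the \emph{right context} of the step. The step is \emph{frontal} if $p$ is empty. For a derivation~$D$ and a word~$p$, we denote by $pD$ the derivation obtained by writing $p$ in front of every word of~$D$.
\end{defi}

A reversing sequence from $u\ii v$ to $v'{u'}\ii$ is drawn, as in \cite{Dgp, Dcan}, as a tiled rectangle with left side~$u$, top side~$v$, right side~$u'$ and bottom side~$v'$. Edges are oriented to the right and downward, and the ends of an edge labelled~$\e$ are identified. We call this a \emph{grid} $\Gamma \colon (u, v) \to (u', v')$. There is one tile for each reversing step. Those that use a relation are called \emph{cells}, and the others, which delete some $s\ii s$, are called trivial. Grids with a common side can be glued. Conversely, a grid can be cut along the vertical line issued from a vertex of its top side, or along the horizontal line issued from a vertex of its left side, and this partitions its tiles \cite[Lemmas~1.7 and~1.8]{Dgp}.

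Given a word~$y$, there is a unique way of assigning a \emph{value} in~$M$ to each vertex of~$\Gamma$ so that the bottom right vertex has value~$\cl y$, and the origin of an edge labelled~$s$ has value $\cl s g$ when its end has value~$g$. Indeed, follow the reversing sequence backward. Each step adds one vertex, and the two values proposed for it agree because the two sides of a tile are equivalent. The \emph{value of a tile in context~$y$} is the value of its bottom right vertex.

\begin{lemm}\label{L:grid}
Let $\Gamma \colon (u, v) \to (u', v')$ be a grid and $y$ a word. There is a derivation from $uv'y$ to $vu'y$ with at most one frontal step, whose steps correspond bijectively to the cells of~$\Gamma$. Each step uses the relation of its cell, and its right context represents the value of that cell in context~$y$.
\end{lemm}

\begin{proof}
We use induction on the number of tiles. There is nothing to prove if $u$ or $v$ is empty. Otherwise, write $u = su_0$ and $v = tv_0$, and let $sv_1 = tu_1$ be the top left tile. The rest of~$\Gamma$ consists of three grids
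\[
(u_0, v_1) \to (u_2, v_2), \qquad (u_1, v_0) \to (u_3, v_3), \qquad (u_2, v_3) \to (u_4, v_4),
\]
with $u' = u_3u_4$ and $v' = v_2v_4$. We pass successively through the words
\[
su_0v_2v_4y, \quad sv_1u_2v_4y, \quad sv_1v_3u_4y, \quad tu_1v_3u_4y, \quad tv_0u_3u_4y,
\]
using the first grid, the third grid, the top left tile, and the second grid. Only the top left tile can give a frontal step.
\end{proof}

\section{The cube condition with costs}\label{S:cost}

We use the natural (Hessenberg) sum $\oplus$ of ordinals. It is associative, commutative, and strictly increasing in each argument, and it is the usual sum on integers.

\begin{defi}
A \emph{gauge} on a positive presentation $(\cS, \cR)$ is a pair $(\lambda, \kappa)$, where $\lambda$ is a pseudolength, not necessarily invariant, and $\kappa$ is a map from $\cR \times M$ to the ordinals such that
\begin{equation}\label{E:gauge}
\lambda(p\ell' z) \le \lambda(p\ell z) \oplus \kappa(\rho, \cl z)
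\end{equation}
holds for every step $p\ell z \to p\ell' z$ using a relation~$\rho$. The ordinal $\kappa(\rho, \cl z)$ is the \emph{cost} of the step. The cost $\kappa(D)$ of a derivation is the natural sum of the costs of its steps. The cost $\kappa(\Gamma, y)$ of a grid in context~$y$ is the cost of the derivation of Lemma~\ref{L:grid}, and $\kappa(\Gamma)$ stands for $\kappa(\Gamma, \e)$.
\end{defi}

Thus the cost of a grid is a sum over its cells, each term depending only on the relation and the value of the cell. Note that $\kappa(pD) = \kappa(D)$.

\begin{exam}\label{X:gauge}
Every presentation has gauges. Take for $\lambda$ the length, and for the cost of a relation $\ell = \ell'$ any ordinal that is at least the difference between the lengths of $\ell$ and~$\ell'$. In particular, all relations can be given the cost~$\omega$. On the other hand, a presentation is homogeneous if and only if it has a gauge with $\kappa = 0$.
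\end{exam}

\begin{defi}
A \emph{corner} consists of two relations
\[
sv_1 = ru_0, \qquad rv_0 = tu_1,
\]
with $r, s, t$ in~$\cS$, and a grid $\Gamma_0 \colon (u_0, v_0) \to (u_2, v_2)$. For each word~$y$, it gives a derivation
\begin{equation}\label{E:corner}
sv_1v_2y \to ru_0v_2y \to \cdots \to rv_0u_2y \to tu_1u_2y,
\end{equation}
whose middle part comes from~$\Gamma_0$. We say that the \emph{$\kappa$-cube condition} holds if, for every corner and every~$y$, some derivation from $sv_1v_2y$ to $tu_1u_2y$ has at most one frontal step and costs no more than~\eqref{E:corner}.
\end{defi}

A corner is a reversing of $s\ii r r\ii t$, that is, the first three faces of a cube on the letters $s, t, r$. When the cost of a relation does not depend on the context, it is enough to test $y = \e$.

\begin{prop}\label{P:main}
For every positive presentation and every gauge $(\lambda, \kappa)$ on it, the following are equivalent:

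(i) For every derivation $D$ from a word~$u$ to a word~$v$, there is a grid $\Gamma \colon (u, v) \to (\e, \e)$ with $\kappa(\Gamma) \le \kappa(D)$.

(ii) The $\kappa$-cube condition holds.

\noindent In particular, a presentation that satisfies the $\kappa$-cube condition for some gauge is complete.
\end{prop}

Applying (i) to the derivation~\eqref{E:corner} and then using Lemma~\ref{L:grid} gives~(ii). The converse needs three lemmas. Call a derivation \emph{dominated} if there is a grid as in~(i). For a derivation $D$ starting from~$u$, define its \emph{height} to be
\[
h(D) = \lambda(u) \oplus \kappa(D).
\]
By~\eqref{E:gauge}, a derivation $D$ from $u$ to~$v$ satisfies
\begin{equation}\label{E:drift}
\lambda(v) \le \lambda(u) \oplus \kappa(D).
\end{equation}

\begin{lemm}\label{L:inner}
If a segment of a derivation~$D$ has the form $rE$ with $r$ a letter, then $h(E) < h(D)$.
\end{lemm}

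\begin{proof}
Let $D$ start from~$u$, let $E$ start from~$w$, and let $D_0$ be the part of~$D$ that precedes~$rE$. By~\eqref{E:drift}, we have
\[
h(E) < \lambda(rw) \oplus \kappa(E) \le \lambda(u) \oplus \kappa(D_0) \oplus \kappa(E) \le h(D). \qedhere
\]
\end{proof}

\begin{lemm}\label{L:two}
Assume that the $\kappa$-cube condition holds, that $D$ has at least two frontal steps, and that all derivations of height less than $h(D)$ are dominated. Then some derivation with the same ends as~$D$ has fewer frontal steps and costs no more.
\end{lemm}

\begin{proof}
Consider two consecutive frontal steps of~$D$, say
\[
sv_1z \to ru_0z \qquad \text{and} \qquad rv_0z' \to tu_1z'.
\]
The segment between them is $rE$, where $E$ goes from $u_0z$ to $v_0z'$. By Lemma~\ref{L:inner}, there is a grid $\Gamma \colon (u_0z, v_0z') \to (\e, \e)$ with $\kappa(\Gamma) \le \kappa(E)$. Cut it into four grids
\begin{align*}
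\Gamma_0 &\colon (u_0, v_0) \to (u_2, v_2), & \Gamma_2 &\colon (u_2, z') \to (\e, y'),\\
\Gamma_1 &\colon (z, v_2) \to (y, \e), & \Gamma_3 &\colon (y, y') \to (\e, \e).
\end{align*}
In~$\Gamma$, the bottom right vertex of $\Gamma_0$ has value~$\cl y$, and those of the other three grids have value~$1$. By Lemma~\ref{L:grid}, $\Gamma_1$ gives a derivation $E_1$ from $z$ to $v_2y$, while $\Gamma_3$ and $\Gamma_2$ give a derivation $E_2$ from $u_2y$ through $u_2y'$ to~$z'$. We have
\[
\kappa(\Gamma) = \kappa(\Gamma_0, y) \oplus \kappa(E_1) \oplus \kappa(E_2).
\]

The relations of the two frontal steps form a corner with~$\Gamma_0$. As $z \equiv v_2y$ and $z' \equiv u_2y$, the first and last steps of~\eqref{E:corner} cost the same as these two frontal steps. So there is a derivation $C$ from $sv_1v_2y$ to $tu_1u_2y$, with at most one frontal step, whose cost is at most the natural sum of $\kappa(\Gamma_0, y)$ and the costs of the two frontal steps. Replace the part of~$D$ that goes from $sv_1z$ to $tu_1z'$ with $sv_1E_1$, followed by~$C$, followed by $tu_1E_2$. The cost does not increase, and the number of frontal steps decreases.
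\end{proof}

\begin{lemm}\label{L:one}
Assume that $D$ has at most one frontal step, and that all derivations of height less than $h(D)$ are dominated. Then $D$ is dominated.
\end{lemm}

\begin{proof}
The result is trivial if $D$ starts from the empty word. Otherwise, if there is no frontal step, we have $D = rE$ for some letter~$r$. Then $E$ is dominated by Lemma~\ref{L:inner}, and it suffices to add a trivial tile.

Assume now that $D$ goes from $su_0$ to $tv_0$ and consists of $sE_1$, a frontal step $sv_1z \to tu_1z$, and $tE_2$. By Lemma~\ref{L:inner}, $E_1$ and $E_2$ are dominated by grids
\[
(u_0, v_1z) \to (\e, \e) \qquad \text{and} \qquad (u_1z, v_0) \to (\e, \e).
\]
Cut the first one into $\Gamma_1 \colon (u_0, v_1) \to (x, \e)$ and a grid $(x, z) \to (\e, \e)$. Cut the second one into $\Gamma_2 \colon (u_1, v_0) \to (\e, x')$ and a grid $(z, x') \to (\e, \e)$. The two unnamed grids give a derivation $F$ from $x$ through $z$ to~$x'$, and we have
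\begin{equation}\label{E:sum}
\kappa(\Gamma_1) \oplus \kappa(\Gamma_2) \oplus \kappa(F) \le \kappa(E_1) \oplus \kappa(E_2).
\end{equation}
The grid $\Gamma_1$ gives a derivation from $su_0$ to $sv_1x$, so \eqref{E:drift} implies
\[
\lambda(x) < \lambda(sv_1x) \le \lambda(su_0) \oplus \kappa(\Gamma_1).
\]
Together with~\eqref{E:sum}, this gives $h(F) < h(D)$. Hence there is a grid $\Gamma_3 \colon (x, x') \to (\e, \e)$ with $\kappa(\Gamma_3) \le \kappa(F)$.

Gluing the cell $sv_1 = tu_1$ with $\Gamma_1$, $\Gamma_2$, $\Gamma_3$ gives a grid $(su_0, tv_0) \to (\e, \e)$. The top left cell has value $\cl x = \cl z$, so it costs the same as the frontal step of~$D$. The bottom right vertices of $\Gamma_1$, $\Gamma_2$, $\Gamma_3$ have value~$1$. By~\eqref{E:sum}, the total cost is at most~$\kappa(D)$.
\end{proof}

\begin{proof}[Proof of Prop.~\ref{P:main}]
Assume~(ii), and suppose that some derivation is not dominated. Choose one of least height and, among those, one with the least number of frontal steps. By Lemma~\ref{L:one}, it has at least two frontal steps. Lemma~\ref{L:two} gives a derivation with the same ends, no greater cost, hence no greater height, and fewer frontal steps. The latter is dominated, and therefore so is the one we chose, a contradiction.
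\end{proof}

The case of zero cost is the criterion of \cite[Prop.~4.4]{Dgp}.

\begin{coro}\label{C:homo}
For a homogeneous presentation, the following are equivalent:

(i) The presentation is complete.

(ii) The cube condition holds on~$\cS$.

(iii) Any two equivalent words are connected by a derivation with at most one frontal step.
\end{coro}

\begin{proof}
Completeness implies (ii), and it implies (iii) by Lemma~\ref{L:grid}. Conversely, take a gauge with $\kappa = 0$. Condition~(iii) obviously implies the $\kappa$-cube condition. So does~(ii): for a corner, it gives $s\ii t \rv v''{u''}\ii$ with $v_1v_2 \equiv v''w''$ and $u_1u_2 \equiv u''w''$, hence a derivation from $sv_1v_2$ to $tu_1u_2$ with at most one frontal step. Now apply Prop.~\ref{P:main}.
\end{proof}

Giving all relations the cost~$\omega$, we obtain a local characterization of the optimality of reversing.

\begin{coro}\label{C:opti}
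For every positive presentation, the following are equivalent:

(i) Whenever a derivation with $n$ steps goes from $u$ to~$v$, some reversing of $u\ii v$ to~$\e$ uses at most $n$ relations.

(ii) For every corner with $m$ cells in~$\Gamma_0$, some derivation from $sv_1v_2$ to $tu_1u_2$ has at most $m + 2$ steps, of which at most one is frontal.
\end{coro}

In a complemented presentation, only corners on three distinct letters need to be tested. Indeed, $r$ differs from $s$ and~$t$, and, for $s = t$, the two ends of~\eqref{E:corner} coincide.

\begin{exam}
Let $\cS$ consist of letters $a_i$, with $i$ in an interval of~$\mathbb Z$, and let $w_i$ be arbitrary words. For $i < j$, put $w_{ij} = w_{j-1} \cdots w_i$, and take the relation $a_i = a_jw_{ij}$. For $i < j < k$, we have $w_{ik} = w_{jk}w_{ij}$. According as the middle letter~$r$ is $a_i$, $a_j$ or~$a_k$, the ends of the corner on these three letters are
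\[
\{a_jw_{ij},\ a_kw_{jk}w_{ij}\}, \qquad \{a_i,\ a_kw_{ik}\}, \qquad \{a_i,\ a_jw_{ij}\}.
\]
Each pair is connected by one step. So Corollary~\ref{C:opti} applies, and we recover the completeness of the triangular presentations of~\cite{Dord}, together with the optimality of reversing for them.
\end{exam}

\begin{exam}
Consider the presentation
\[
(a, b, c\,; \ a = bab, \ ac = cab, \ bc = cb).
\]
It is not triangular. It is not homogeneous, since $ab^n \equiv b \cdot ab^{n+1}$. Its closure under reversing is infinite, since $b^{-n}a \rv ab^n$. Let $\lambda$ be the length, and give the three relations the costs $2$, $1$, $0$. In the following cycle, each step is marked with its cost:
\[
ac \overset{2}{\longrightarrow} babc \overset{0}{\longrightarrow} bacb \overset{1}{\longrightarrow} bcabb \overset{0}{\longrightarrow} cbabb \overset{2}{\longrightarrow} cab \overset{1}{\longrightarrow} ac.
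\]
The first, fourth and sixth steps are the frontal ones. Up to orientation, the derivations~\eqref{E:corner} with middle letters $a$, $b$, $c$ are the arcs that go forward from $cab$ to $babc$, from $ac$ to $cbabb$, and from $bcabb$ to~$ac$. Each of them costs~$3$. Each complementary arc also costs~$3$ and has one frontal step. So the presentation is complete, and the monoid is left cancellative by \cite[Prop.~6.1]{Dgp}.
\end{exam}

\section{Noetherianity is necessary}\label{S:noet}

Prop.~\ref{P:main} dispenses with homogeneity by asking more of the cubes. We show now that, if the cube condition is left as it is, no weaker hypothesis on the monoid will do.

\begin{prop}\label{P:noet}
For a monoid $M$ that admits a positive presentation, the following are equivalent:

(i) $M$ is Noetherian.

(ii) Every positive presentation of~$M$ that satisfies the cube condition on letters is complete.

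(iii) Every positive presentation of~$M$ that satisfies the strong cube condition on letters is complete.
\end{prop}

By Corollary~\ref{C:homo}, (i) implies~(ii), and clearly (ii) implies~(iii). The mechanism of the remaining implication can be seen on a small case.

\begin{exam}
Consider $(b, x, y\,; \ x = bx, \ y = b^2y, \ x = y)$. The words $x\ii bb\ii y$, $b\ii xx\ii y$ and $b\ii yy\ii x$ reverse to $\e$, $x$ and~$by$. As $x \sim y$, $bx \sim y$ and $b^2y \sim x$ hold, the strong cube condition is satisfied on letters. Yet $y \equiv by$ is not detected, for $y\ii by$ reverses to itself in two steps. The letter $y$ is a copy of~$x$ that absorbs the letters~$b$ two at a time, and two such copies that are out of phase never meet.
\end{exam}

For the rest of the section, assume that $M$ is not Noetherian, and fix equalities $g_n = s_ng_{n+1}$ with $s_n \neq 1$, for $n \ge 0$. Then $g_n \neq 1$. Let $P$ be an alphabet containing two letters for each element of $M \setminus \{1\}$. Let $\cS$ consist of~$P$ and of pairwise distinct new letters $b_n$ and~$y_n$. Let $\pi \colon \cS^* \to M$ be the morphism that sends each letter of~$P$ to the corresponding element, $b_n$ to~$s_n$, and $y_n$ to~$g_n$. We take the following relations:
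\begin{itemize}
\item[(A)] $y_n = b_nb_{n+1}y_{n+2}$ for every~$n$;
\item[(B)] $sv = tu$ for all $s, t$ in~$\cS$ and $u, v$ in $P \cup \{\e\}$ such that $sv$ and $tu$ are distinct words with the same image under~$\pi$, \emph{except} the relations $y_n = b_np$ with $p \in P$ and $\pi(p) = g_{n+1}$.
\end{itemize}
All of them hold in~$M$.

\begin{lemm}\label{L:good}
If $\pi(w) = \pi(w')$, then $w \sim w'$, unless $\{w, w'\} = \{y_n, b_ny_{n+1}\}$ for some~$n$. In particular, the relations (A) and (B) present~$M$.
\end{lemm}

\begin{proof}
Only the empty word is mapped to~$1$, so we may assume $w = sw_0$ and $w' = tw_0'$ with $s, t$ letters.

We first treat the case when $w'$ is a letter~$p$ of~$P$, by induction on the length of~$w$. If $w_0$ is empty, then either $s$ is~$p$, or $s = p$ is a relation. Otherwise, choose $p_0$ in~$P$ with $\pi(p_0) = \pi(w_0)$. Then $sp_0 = p$ is a relation, and we find $w\ii p \rv w_0\ii p_0 \rv \e$. This case already shows that the presented monoid is~$M$.

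In general, choose $v, u$ in $P \cup \{\e\}$ with the same images as $w_0, w_0'$, and distinct unless both are empty. If $sv = tu$ is a relation, or if $s = t$ and $u = v = \e$, the first case gives
\[
w\ii w' \rv w_0\ii v u\ii w_0' \rv \e.
\]
This proves $w \sim w'$ except when one of the words, say~$w$, is a single letter~$y_n$, and the other one is $b_nw_0'$ with $\pi(w_0') = g_{n+1}$. In that case, (A) gives $w\ii w' \rv (b_{n+1}y_{n+2})\ii w_0'$. The word $b_{n+1}y_{n+2}$ is not a single letter. So, by what has just been proved, $b_{n+1}y_{n+2} \sim w_0'$ holds unless $w_0'$ is the letter~$y_{n+1}$.
\end{proof}

\begin{lemm}\label{L:bad}
The relation $y_n \sim b_ny_{n+1}$ holds for no~$n$.
\end{lemm}

\begin{proof}
Otherwise, choose $n$ and a reversing of $y_n\ii b_ny_{n+1}$ to~$\e$ with as few steps as possible. The first step uses a relation $y_nv = b_nu$ and gives $vu\ii y_{n+1}$. A positive letter at the left end of a word never disappears, so $v$ is empty. Then $u \sim y_{n+1}$ holds, whence $\pi(u) = g_{n+1}$. No such relation is in~(B), so $u$ is $b_{n+1}y_{n+2}$. After inversion, the remaining steps give a shorter reversing of $y_{n+1}\ii b_{n+1}y_{n+2}$ to~$\e$, a contradiction.
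\end{proof}

\begin{proof}[End of proof of Prop.~\ref{P:noet}]
We have $y_0 \equiv b_0y_1$, so the presentation is not complete by Lemma~\ref{L:bad}. It remains to check the strong cube condition on letters. Assume $s\ii rr\ii t \rv v'{u'}\ii$. Then $sv' \equiv tu'$ holds. By Lemma~\ref{L:good} and by symmetry, we only have to exclude
\[
y_n\ii r r\ii b_n \rv y_{n+1}\ii.
\]
In such a reversing, the two steps on $y_n\ii r$ and $r\ii b_n$ can be performed first. Among the relations~(A), they can use only the one of index~$n$, and the relations~(B) create letters of~$P$ only. So, after these two steps, no letter~$y_m$ occurs except possibly~$y_{n+2}$. A later step can create $y_m^{\pm1}$ only by consuming $y_{m-2}^{\pm1}$. Hence $y_{n+1}$ never appears.
\end{proof}

\section{Recognizing completeness: the homogeneous case}\label{S:pi1}

For a homogeneous presentation, Corollary~\ref{C:homo} reduces completeness to the cube condition on letters. But checking a cube requires knowing whether some reversing terminates. This difficulty cannot be avoided by any other method.

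\begin{prop}\label{P:pi1}
The set of complete presentations is $\Pi^0_1$-complete among the finite presentations whose relations preserve the length. The same holds if we restrict to complemented presentations.
\end{prop}

For such presentations, condition~(iii) of Corollary~\ref{C:homo} can be decided for each given pair of words by a finite search. So completeness is $\Pi^0_1$. To prove hardness, we attach to every two-counter machine a presentation that is complete if and only if the machine does not halt.

Consider a machine with instructions numbered $0, \dots, K-1$. It starts at instruction~$0$ with empty counters. Its only halting instruction has number~$1$, and it can be reached only with empty counters. The halting problem for such machines is $\Sigma^0_1$-complete~\cite{Min}. Encode instruction~$i$ with counter values $x, y$ by the integer $Km + i$, where $m = 2^x3^y$. An instruction multiplies $m$ by one of $2, 3, \frac12, \frac13, 1$. This factor and the next instruction depend only on $i$ and on $m$ modulo~$6$. Use the same rules for all $m \ge 0$, and let the halting instruction change nothing. With $N = 6K$, one step of the machine is then described by a function
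\[
g(Nj + r) = a_rj + b_r \qquad (0 \le r < N,\ j \ge 0),
\]
with integers $a_r \ge 1$ and $b_r \ge 0$. Put $n_0 = K$ and $n_1 = K + 1$. The $g$-orbit of~$n_0$ meets the class of~$n_1$ modulo~$N$ if and only if the machine halts, and it then meets this class at~$n_1$.

We define a finite directed graph in which each edge~$e$ has two labels $\alpha_e$, $\beta_e$, which are nonempty words on $\Sigma = \{\one, \#, \fin\}$. The set~$Q$ of \emph{states} consists of $\sti$, $\stf$, $\stc$ and all pairs $(r, j)$ with $0 \le r, j < N$. Writing $r'$ for the remainder of $g(Nj + r)$ modulo~$N$, the \emph{working edges} and their labels are
\[
\begin{array}{lll}
\sti \to (n_0, 0), & (\#\one^{n_0},\ \#\one^{n_0}\#\one^{b_{n_0}}), & \\[2pt]
(r, j) \to (r, j + 1 \bmod N), & (\one^N,\ \one^{a_r}), & \\[2pt]
(r, j) \to (r', 0), & (\#\one^{r'},\ \#\one^{b_{r'}}), & \text{if } r' \neq n_1,\\[2pt]
(r, j) \to \stf, & (\#\one^{n_1}\fin,\ \fin), & \text{if } r' = n_1.
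\end{array}
\]
There are also three \emph{copying edges}: two loops at~$\stc$, labelled $(\one, \one)$ and $(\#, \#)$, and an edge $\stc \to \stf$, labelled $(\fin, \fin)$. The graph is \emph{marked}, in the following sense: for distinct edges $e, e'$ with the same origin, $\alpha_e$ and $\alpha_{e'}$ begin with different letters, and so do $\beta_e$ and~$\beta_{e'}$. The labels $\alpha_\gamma$, $\beta_\gamma$ of a path~$\gamma$ are obtained by concatenation.

\begin{lemm}\label{L:halt}
The machine halts if and only if some nonempty path $\gamma$ of working edges ends at~$\stf$ and satisfies $\alpha_\gamma = \beta_\gamma$. Such a path starts at~$\sti$.
\end{lemm}

\begin{proof}
The last edge has one more $\#$ in its first label than in its second. Only the edge issued from~$\sti$ can compensate for this, and no edge ends at~$\sti$. So the path must start at~$\sti$. Now the labels of the paths from $\sti$ to~$\stf$ are exactly the pairs
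\[
\bigl(\#\one^{m_0}\#\one^{m_1} \cdots \#\one^{m_k}\#\one^{n_1}\fin, \quad
\#\one^{n_0}\#\one^{g(m_0)} \cdots \#\one^{g(m_k)}\fin\bigr)
\]
such that, modulo~$N$, the numbers $m_0, \dots, m_k, n_1$ are congruent to $n_0$, $g(m_0), \dots, g(m_k)$ respectively, and no $m_i$ is congruent to~$n_1$. The two labels are equal exactly when $m_0, \dots, m_k, n_1$ is the beginning of the orbit of~$n_0$.
\end{proof}

Let $A$ be the disjoint union of $\Sigma$ and the set of edges, and let $B$ be a copy of~$A$. We denote by $\widetilde w$ the copy in~$B^*$ of a word $w$ of~$A^*$. For an edge~$e$, put $\eta_e = \widetilde e$ if $e$ is a working edge, and $\eta_e = \e$ otherwise. Let $\xi_e$ be the power of the letter~$e$ whose length is that of $\alpha_e\beta_e\eta_e$. Our presentation has alphabet $A \sqcup B \sqcup Q$, and relations
\begin{equation}\label{E:pres1}
ab = ba, \qquad q\,\xi_e = \alpha_e\widetilde\beta_e\,q'\eta_e, \qquad q\,\xi_e = \widetilde\beta_e\alpha_e\,q'\eta_e,
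\end{equation}
for all $a$ in~$A$, all $b$ in~$B$, and all edges $e \colon q \to q'$. The relations preserve the length. The presentation is complemented because the graph is marked.

\begin{lemm}\label{L:pres1}
The presentation \eqref{E:pres1} is complete if and only if the machine does not halt.
\end{lemm}

\begin{proof}
For a path $\gamma = e_1 \cdots e_k$ from $q$ to a state~$q_\gamma$, put $\xi_\gamma = \xi_{e_1} \cdots \xi_{e_k}$ and $\eta_\gamma = \eta_{e_k} \cdots \eta_{e_1}$. By induction on~$k$, we have
\[
q\,\xi_\gamma \equiv \alpha_\gamma\widetilde\beta_\gamma\,q_\gamma\,\eta_\gamma.
\]

Assume that the machine halts, and let $\gamma$ be as in Lemma~\ref{L:halt}. Some path $\gamma'$ from $\stc$ to~$\stf$ has the same labels, and $\eta_{\gamma'}$ is empty. Hence $\sti\,\xi_\gamma \equiv \stc\,\xi_{\gamma'}\eta_\gamma$. As there is no relation $\sti \cdots = \stc \cdots$, the presentation is not complete.

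Assume now that the machine does not halt. The rewrite rules
\[
ba \to ab, \qquad q\,\xi_e \to \alpha_e\widetilde\beta_e\,q'\eta_e
\]
generate~$\equiv$. They terminate, since the second kind decreases the number of edge letters of~$A$, while the first kind preserves this number and decreases the number of inversions. Their left-hand sides do not overlap. So each word has a unique normal form. Write a normal word as $w = \xi\eta y$, where $\xi \in A^*$, $\eta \in B^*$, and $y$ is empty or begins with a state. We call $\xi$ and $\eta$ the $A$-head and the $B$-head of~$w$. The normal forms of $aw$, $bw$ and $qw$ are
\begin{equation}\label{E:nf}
a\xi\eta y, \qquad \xi b\eta y, \qquad \alpha_\gamma\widetilde\beta_\gamma\,q_\gamma\,\xi'\,\eta_\gamma\eta\,y,
\end{equation}
where $\gamma$ is the longest path from~$q$ such that $\xi$ can be written $\xi_\gamma\xi'$. As the graph is marked, $q$ and $\alpha_\gamma$ determine~$\gamma$. Hence, in all three cases, $w$ can be recovered from the letter and the normal form, and the monoid is left cancellative.

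We check condition~(iii) of Corollary~\ref{C:homo}. Assume $sw \equiv tw'$, with $s, t$ letters. Using non-frontal steps, we may assume that $w$ and $w'$ are normal. If $s = t$, left cancellation shows that no frontal step is needed. Assume $s \neq t$. Up to symmetry, there are four cases.

- If $s, t$ both lie in~$A$, or both lie in~$B$, the heads in~\eqref{E:nf} differ. So this case does not occur.

- If $s \in A$ and $t \in B$, then \eqref{E:nf} gives $w \equiv tx$ and $w' \equiv sx$ for some word~$x$. One frontal step $stx \to tsx$ is enough.

- If $s \in Q$ and $t \in A \cup B$, then the path $\gamma$ attached to $sw$ in~\eqref{E:nf} is nonempty, and, for its first edge~$e$, one of $\alpha_e$, $\widetilde\beta_e$ begins with~$t$. As $w$ begins with~$\xi_e$, one frontal step transforms $sw$ into a word~$tw''$. Then $w'' \equiv w'$ holds by left cancellation.

- If $s, t$ both lie in~$Q$, then \eqref{E:nf} gives paths $\gamma$ from~$s$ and $\gamma'$ from~$t$ with the same labels and the same end, such that one of $\eta_\gamma$, $\eta_{\gamma'}$ is a prefix of the other. Suppose that neither $s$ nor $t$ is~$\stc$. Then both paths consist of working edges, so one of them is a final segment of the other. As edge labels are nonempty, the paths are equal, contradicting $s \neq t$. So we may assume $t = \stc$. Then $\gamma$ consists of working edges and does not end at~$\stc$. Hence the common end is~$\stf$, the path $\gamma'$ is nonempty, and its two labels are equal. By Lemma~\ref{L:halt} applied to~$\gamma$, the machine halts. So this case does not occur either.
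\end{proof}

This proves Prop.~\ref{P:pi1}. In particular, the bound on reversing sequences cannot be dropped from \cite[Prop.~4.9]{Dgp}.

\section{Recognizing completeness: the general case}\label{S:pi2}

Without homogeneity, the problem is strictly harder, and knowing the cubes on letters does not help.

\begin{prop}\label{P:pi2}
The set of finite complete presentations is $\Pi^0_2$-complete. The lower bound is achieved by complemented presentations that all satisfy the strong cube condition on letters.
\end{prop}

The upper bound is clear, since $u \equiv v$ and $u \sim v$ are both $\Sigma^0_1$. For the lower bound, we use queue automata. A \emph{queue automaton} consists of a finite alphabet~$A$, a finite set of states~$Q_0$, an additional state~$\stz$, and, for each $(q, a)$ in $Q_0 \times A$, a word $\beta \in A^*$ and a state $q' \in Q_0 \cup \{\stz\}$. It transforms the configuration $(q, a\alpha)$ into $(q', \alpha\beta)$, and we say that it reads~$a$ and writes~$\beta$. It stops when the state is~$\stz$ or the queue is empty. It is \emph{mortal} if it stops from every configuration.

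\begin{lemm}\label{L:queue}
Mortality of queue automata is $\Pi^0_2$-hard.
\end{lemm}

\begin{proof}
The set of Turing machines that halt from every configuration with finitely many non-blank cells is $\Pi^0_2$-complete (\cite{Her}, see also~\cite{EGZ}). Given a machine~$T$, code its configurations by tape words in which exactly one letter also carries the state. Add a letter~$\#$. By holding back a bounded number of letters, we obtain in the usual way an automaton with a state~$q_0$ and the following two properties. First, when it reads from~$q_0$ a word $w\#$ with no $\#$ in~$w$, it goes to~$\stz$ unless $w$ codes a non-halting configuration, in which case it writes $w'\#$, where $w'$ codes the next configuration. Second, from any state, reading $\#$ leads either to~$\stz$, or to~$q_0$ while writing a word that ends with~$\#$; and the letter $\#$ is never written at any other place.

We add one precaution. Each letter other than~$\#$ comes in two colours. The automaton goes to~$\stz$ if it reads two consecutive coloured letters of different colours. The coloured letters that it writes have the colour opposite to that of the last coloured letter read.

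If $T$ runs forever from a configuration coded by a one-coloured word~$w$, the automaton runs forever from $(q_0, w\#)$. Conversely, assume that it runs forever from $(q, \alpha)$. Suppose that $\alpha$ contains no~$\#$. Then $\alpha$ has one colour, and the next letter read after~$\alpha$ has the other colour, which is impossible. So $\#$ occurs $k \ge 1$ times in~$\alpha$, and $k$ times in the queue at every moment. The infinite sequence of letters read is therefore of the form $w_0\#w_1\#w_2\# \cdots$ with no $\#$ in the words~$w_i$. For $i \ge 1$, the word $w_i\#$ is read from the state~$q_0$, and the word written meanwhile is $w_{i+k}\#$. Hence $w_1, w_{1+k}, w_{1+2k}, \dots$ codes an infinite computation of~$T$.
\end{proof}

Fix a queue automaton. Let $B$ be a copy of~$A$, with the notation $\widetilde w$ as above, and put $Q = Q_0 \sqcup \{\stc, \stz\}$. A \emph{block} is a word of $(A \cup B)^*Q$. For $q$ in~$Q$ and $t$ in $A \cup B$, we define a block $w(q, t)$ as follows. For $q$ in~$Q_0$ and $a$ in~$A$, we put $w(q, a) = \widetilde\beta q'$, where $\beta$ and $q'$ are given by the automaton. For $a$ in~$A$, we put $w(\stc, \widetilde a) = a\stc$. In all other cases, we put $w(q, t) = \stz$. Our presentation has alphabet $A \sqcup B \sqcup Q$, and relations
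\begin{equation}\label{E:pres2}
\begin{array}{ll}
ab = ba & \text{for $a \in A$ and $b \in B$,}\\
s\stz = t\stz & \text{for distinct $s, t$, both in $A$ or both in $B$,}\\
q = q' & \text{for distinct $q, q'$ in $Q$,}\\
q = t\,w(q, t) & \text{for $q \in Q$ and $t \in A \cup B$.}
\end{array}
\end{equation}
It is complemented.

Since $\stz = t\stz$ is a relation for every $t$ in $A \cup B$, every block is equivalent to~$\stz$. Each word is a product of blocks followed by a word~$\gamma$ of $(A \cup B)^*$. The relations preserve the number of blocks and the projections of~$\gamma$ on $A^*$ and~$B^*$. Two words of $(A \cup B)^*$ with the same projections are related by~$\sim$, using commutations only. Hence two equivalent words are related by~$\sim$ as soon as their corresponding blocks are, and the presentation is complete if and only if $u \sim v$ holds for all blocks $u, v$.

\begin{lemm}\label{L:blocks}
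(i) Two blocks are related by~$\sim$, except possibly when one of them ends with~$\stc$ and the other one with a letter of~$Q_0$.

(ii) The presentation \eqref{E:pres2} is complete if and only if the automaton is mortal.
\end{lemm}

\begin{proof}
Every block~$v$ satisfies $\stz\ii v \rv \e$, since we have $\stz\ii t \rv \stz\ii$ for $t$ in $A \cup B$, and $\stz\ii q \rv \e$ for $q$ in~$Q$. It follows that, for $t$ in $A \cup B$, the word $t\ii v$ reverses to a block $t * v$, given by $t * q = w(q, t)$ for $q$ in~$Q$, and by
\[
t * (sv) =
\begin{cases}
v & \text{if $s = t$,}\\
s\,(t * v) & \text{if one of $s, t$ is in $A$ and the other one is in $B$,}\\
\stz & \text{otherwise.}
\end{cases}
\]
Treating the letters of~$\gamma$ from left to right, we obtain a block $\gamma * v$ with $\gamma\ii v \rv \gamma * v$ for each $\gamma$ in $(A \cup B)^*$. Say that a block has \emph{type} $Q_0$, $\stc$ or~$\stz$ according to its last letter. Then $\gamma * v$ has the type of~$v$ or the type~$\stz$. More precisely, an induction on the length of~$\gamma$ gives the following facts.

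(a) We have $\gamma * \stz = \stz$.

(b) For $q$ in~$Q_0$, the block $\gamma * q$ has type~$\stz$ or lies in $B^*Q_0$. It has type~$\stz$ if $\gamma$ is a nonempty word of~$B^*$. For $\alpha$ in~$A^*$, it is $\alpha * q = \widetilde\beta q_1$ if reading $\alpha$ from~$q$ writes $\beta$ and leads to $q_1 \in Q_0$, and $\alpha * q$ has type~$\stz$ if this reading leads to~$\stz$.

(c) The block $\gamma * \stc$ has type~$\stz$ or lies in $A^*\stc$. It has type~$\stz$ if $\gamma$ is a nonempty word of~$A^*$. For $\beta$ in~$A^*$, we have $\widetilde\beta * \stc = \beta\stc$.

As $(\gamma q)\ii v$ reverses to $q\ii(\gamma * v)$, it is enough to study pairs $(q, \gamma q')$, with $q, q'$ in~$Q$. If $\gamma$ is empty, $q \sim q'$ holds. Otherwise, the inverse of $q\ii\gamma q'$ reverses, in at least one step, to ${q'}\ii(\gamma * q)$. So we consider the partial map
\[
F(q, \gamma q') = (q', \gamma * q), \qquad \text{defined for $\gamma \neq \e$.}
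\]
If the $F$-orbit of $(q, \gamma q')$ is finite, then $q \sim \gamma q'$ holds. If it is infinite, there is an infinite reversing sequence from $q\ii\gamma q'$. As the presentation is complemented, $q \sim \gamma q'$ then fails.

Consider an infinite orbit. By~(a), the type~$\stz$ does not occur in it. Hence $F$ merely exchanges the types of the two entries. By (b) and~(c), from the second pair on, the second entry lies in $B^*Q_0$ or in $A^*\stc$, and the first entry then has the other type. So the two types are $Q_0$ and~$\stc$ throughout, which proves~(i).

Moreover, every infinite orbit contains a pair $(q, \alpha\stc)$ with $q \in Q_0$ and $\alpha \in A^*$. If $\alpha$ is nonempty and reading it from~$q$ writes a nonempty word~$\beta$ and leads to $q_1 \in Q_0$, then
\[
F(q, \alpha\stc) = (\stc, \widetilde\beta q_1), \qquad F(\stc, \widetilde\beta q_1) = (q_1, \beta\stc),
\]
while the automaton goes from $(q, \alpha)$ to $(q_1, \beta)$. In all other cases, the orbit is finite and the automaton stops. So the orbit of $(q, \alpha\stc)$ is infinite if and only if the automaton runs forever from $(q, \alpha)$. This proves~(ii).
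\end{proof}

\begin{proof}[Proof of Prop.~\ref{P:pi2}]
By Lemmas~\ref{L:queue} and~\ref{L:blocks}, it only remains to check that \eqref{E:pres2} always satisfies the strong cube condition on letters. Assume $s\ii rr\ii t \rv v'{u'}\ii$. Then $sv' \equiv tu'$ holds, and we want $sv' \sim tu'$. This is automatic in a complemented presentation if two of $r, s, t$ coincide, so assume that they are distinct.

A reversing step can create $\stc$ only if it consumes~$\stc$, and it can create a letter of~$Q_0$ only if it consumes one. So Lemma~\ref{L:blocks}(i) gives the result unless $\{r, s, t\} = \{q, \stc, x\}$ with $q$ in~$Q_0$. If $x$ lies in~$Q$, then $u'$ and $v'$ are empty, and $s \sim t$ holds. If $x$ lies in $A \cup B$, one of $w(q, x)$, $w(\stc, x)$ is~$\stz$, so we have
\[
w(q, x) \sim w(\stc, x).
\]
For $r = x$, this shows again that $u'$ and $v'$ are empty, and $s \sim t$ holds. Otherwise, we may assume $t = x$. Then $v' = \e$ and $u' = w(r, x)$, and we find
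\[
s\ii x\,w(r, x) \rv w(s, x)\ii w(r, x) \rv \e. \qedhere
\]
\end{proof}

It follows that enlarging the set of test words in any effective way is useless.

\begin{coro}
Suppose that a recursive procedure attaches to each finite complemented presentation a finite set~$X$ of words. Then some finite complemented presentation satisfies the strong cube condition on its set~$X$ and is not complete. This applies in particular to the set of all words of length at most~$k$, for each~$k$.
\end{coro}

\begin{proof}
In a complemented presentation, the strong cube condition at a given triple can be decided with an oracle for the halting problem. If the condition on~$X$ always implied completeness, it would be equivalent to it. Completeness would then be $\Delta^0_2$ for these presentations, contradicting Prop.~\ref{P:pi2}.
\end{proof}

Let us point out what has not been proved. Prop.~\ref{P:main} characterizes completeness together with optimality for a given gauge, and we do not claim that every complete presentation satisfies the $\kappa$-cube condition for some gauge. The presentations built in Sec.~\ref{S:noet} are infinite, and we do not know whether finite ones exist for every non-Noetherian monoid that has a finite complete presentation. Finally, both of our hardness proofs rely on infinite reversing sequences, so they leave the following open.

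\begin{ques}
Is there an algorithm that decides completeness for the finite presentations, homogeneous or not, in which every reversing sequence is finite?
\end{ques}

\begin{thebibliography}{99}

\bibitem{Ady} S.I.~Adyan, {\it On the embeddability of semigroups in groups}, Soviet Math. Dokl. {\bf 1} (1960) 819--821.

\bibitem{AuD} M.~Autord \& P.~Dehornoy, {\it On the distance between the expressions of a permutation}, European J. Combin. {\bf 31} (2010) 1829--1846.

\bibitem{Ben} C.H.~Bennett, {\it Logical reversibility of computation}, IBM J. Res. Develop. {\bf 17} (1973) 525--532.

\bibitem{CaM} A.J.~Cain \& A.~Malheiro, {\it Deciding conjugacy in sylvester monoids and other homogeneous monoids}, arXiv:1404.2618.

\bibitem{Con} J.H.~Conway, {\it Unpredictable iterations}, Proc. Number Theory Conference, Boulder (1972) 49--52.

\bibitem{CuM} P.-L.~Curien \& S.~Mimram, {\it Coherent presentations of monoidal categories}, Log. Methods Comput. Sci. {\bf 13} (2017), no.~3, paper~31.

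\bibitem{Dgc} P.~Dehornoy, {\it On completeness of word reversing}, Discrete Math. {\bf 225} (2000) 93--119.

\bibitem{Dgk} P.~Dehornoy, {\it Groupes de Garside}, Ann. Sci. \'Ecole Norm. Sup. {\bf 35} (2002) 267--306.

\bibitem{Dgp} P.~Dehornoy, {\it Complete positive group presentations}, J. Algebra {\bf 268} (2003) 156--197; arXiv:math/0111275.

\bibitem{Dia} P.~Dehornoy, {\it The subword reversing method}, Internat. J. Algebra Comput. {\bf 21} (2011) 71--118.

\bibitem{Dord} P.~Dehornoy, {\it Monoids of $O$-type, subword reversing, and ordered groups}, J. Group Theory {\bf 17} (2014) 465--524.

\bibitem{Dcan} P.~Dehornoy, {\it A cancellativity criterion for presented monoids}, Semigroup Forum {\bf 99} (2019) 368--390.

\bibitem{DDGKM} P.~Dehornoy, with F.~Digne, E.~Godelle, D.~Krammer \& J.~Michel, Foundations of Garside Theory, EMS Tracts in Mathematics {\bf 22} (2015).

\bibitem{EGZ} J.~Endrullis, H.~Geuvers \& H.~Zantema, {\it Degrees of undecidability in rewriting}, arXiv:0902.4723.

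\bibitem{Gar} F.A.~Garside, {\it The braid group and other groups}, Quart. J. Math. Oxford {\bf 20} (1969) 235--254.

\bibitem{HHW} V.~Halava, M.~Hirvensalo \& R.~de Wolf, {\it Marked PCP is decidable}, Theoret. Comput. Sci. {\bf 255} (2001) 193--204.

\bibitem{Her} G.T.~Herman, {\it Strong computability and variants of the uniform halting problem}, Z. Math. Logik Grundlagen Math. {\bf 17} (1971) 115--131.

\bibitem{Hue} G.~Huet, {\it Confluent reductions: abstract properties and applications to term rewriting systems}, J. ACM {\bf 27} (1980) 797--821.

\bibitem{Min} M.~Minsky, Computation: Finite and Infinite Machines, Prentice-Hall (1967).

\bibitem{Rem} J.H.~Remmers, {\it On the geometry of semigroup presentations}, Adv. in Math. {\bf 36} (1980) 283--296.

\end{thebibliography}

\end{document}
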